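\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\Trace}{\operatorname{Trace}}
\newcommand{\logterm}{\operatorname{logterm}}
\newcommand{\ddb}{\frac{\sqrt{-1}}{2\pi}\partial\bar\partial}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[theor]{Remark}
\numberwithin{equation}{section}

\title[A trace identity and the Szeg\H{o} log-term]{A trace identity and local rigidity of the vanishing Szeg\H{o} log-term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Loi, Palmieri and Zuddas on the local rigidity of the vanishing Szeg\H{o} log-term for K\"ahler--Einstein polarizations of Hermitian symmetric spaces of compact type. The trace of a power of a holomorphic vector field on $H^0(M,L^m)$ does not depend on the metric used to compute it. When the log-term vanishes, this gives an identity between polynomials in $m$, whose value at the exponent of the canonical bundle constrains the Ricci potential. A contracting flow shows that this constraint leaves no deformation transverse to the automorphism orbit. The proof needs no spectral computation and applies to all flag manifolds.
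\end{abstract}
\maketitle

\section{Introduction}\label{sec-introduction}

Consider a compact connected complex manifold $M$ of dimension $n\geq 1$ carrying a Hermitian line bundle $(L,h)$ with positive curvature form $\Ric(h)$. The singularity of the Szeg\H{o} kernel of the unit circle bundle of $(L^*,h^{-1})$ consists of a pole and a logarithmic part \cite{BoutetSjostrand}. We write $\logterm(h)\equiv0$ if the coefficient of the logarithm vanishes to infinite order along the circle bundle. Lu and Tian \cite{TianLu} proved that in this case the Tian--Yau--Zelditch coefficients of index greater than $n$ are zero; for the converse see \cite{EXX,PalmieriShen}. They also proved that, near the standard metric on $\mathcal O(1)\to\mathbb{CP}^n$, the log-term can vanish only if the curvature is the Fubini--Study form up to an automorphism. The log-term of an invariant metric vanishes over compact Hermitian symmetric spaces, by Engli\v{s} and Zhang \cite{EnglisZhang}, and over simply connected compact homogeneous Hodge manifolds, by Arezzo, Loi and Zuddas \cite{ArezzoLoiZuddas}. Recently Loi, Palmieri and Zuddas \cite{LPZ} extended the rigidity theorem of Lu and Tian to K\"ahler--Einstein polarizations of Hermitian symmetric spaces of compact type, and Lu and Shi \cite{LuShi} treated the analogous problem for the Bergman kernel. Both papers rely on the decomposition of $L^2(M)$ into spherical representations and on the explicit eigenvalues of the Berezin transform (see \cite{Zhang}).

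The purpose of this paper is to prove the theorem of \cite{LPZ} without this harmonic analysis. Our argument does not use the symmetry of $M$, so we work on a \emph{flag manifold} $M=G^{\C}/P$, where $G$ is a compact connected semisimple Lie group and $P$ is a parabolic subgroup of its complexification. A positive Hermitian line bundle $(L,h_0)$ over $M$ will be called a \emph{K\"ahler--Einstein polarization} if $\omega_0:=\Ric(h_0)$ is $G$-invariant and its Ricci form satisfies $\Ric_{\omega_0}=\lambda\,\omega_0$ for some $\lambda>0$.

\begin{theor}\label{THM-main}
Let $(L,h_0)$ be a K\"ahler--Einstein polarization of a flag manifold $M$ of complex dimension $n$. There is $\varepsilon>0$ such that, whenever $\psi\in C^\infty(M,\R)$ satisfies $\|\psi\|_{C^{2n+4}}<\varepsilon$ and $\logterm(e^\psi h_0)\equiv0$, one has $f^*\Ric(e^\psi h_0)=\omega_0$ for some holomorphic automorphism $f$ of $M$.
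\end{theor}

A product $M=M_1\times\dots\times M_s$ of irreducible Hermitian symmetric spaces of compact type is a flag manifold. Let $(L_k,h_k)$ be the positive generator of $\operatorname{Pic}(M_k)$ with its invariant metric, $\gamma_k$ the genus of $M_k$, and $d=\gcd(\gamma_1,\dots,\gamma_s)$. The bundle $(\mathcal L^{\gcd},h^{\gcd})=\boxtimes_k(L_k,h_k)^{\gamma_k/d}$ is a K\"ahler--Einstein polarization with $\lambda=d$, and its $q$-th power is one with $\lambda=d/q$. Thus Theorem~\ref{THM-main} contains \cite[Thm.~1.1]{LPZ}, with the same norm, together with its extension to all powers of $\mathcal L^{\gcd}$.

The proof has three steps. The first is a \emph{trace identity}. A holomorphic vector field $Z$ acts on $H^0(M,L^m)$, and we compute the trace of its $k$-th power once with $h_0$ and once with $e^\psi h_0$. If the log-term vanishes, both answers are polynomials in $m$ up to a decaying error. Equating the polynomials at $m=-\lambda$ gives
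\begin{equation*}
\int_M \nu_\psi\, Z^k\rho_\psi\;\omega_0^n=0\qquad(k\geq1),
\end{equation*}
where $\log\rho_\psi$ is a Ricci potential of $\Ric(e^\psi h_0)$ and the weight $\nu_\psi$ is a nonzero constant for $\psi=0$. The second step is a \emph{constancy criterion}: a function $u$ with $\int_M Z^ku\;\omega_0^n=0$ for all $Z$ and all $k\geq1$ is constant. The third is a \emph{limiting argument}, which passes from a sequence of counterexamples to a nonconstant function with this property. We never differentiate the Kempf distortion function or its asymptotic expansion with respect to the metric, and products need no separate treatment. No result of \cite{LPZ} is used.

Several ideas come from earlier work. The third step is a streamlined form of the scheme of \cite{TianLu,LPZ}, in which the removal of automorphisms goes back to Bando and Mabuchi \cite{BandoMabuchi}. The value $m=-\lambda$ is where \cite{LPZ} finds a common pole of the Berezin eigenvalues, and the reflection $m\mapsto-m-\lambda$ is familiar from Berezin's symbol calculus (see \cite{Molchanov}). Traces of vector fields on $H^0(M,L^m)$ are a standard tool in the study of Futaki-type invariants \cite{Futaki,Donaldson}. The second step adapts the classical way of recovering a function from its Poisson transform (cf.\ \cite{Furstenberg}). What we add is the evaluation of the traces of all powers at $m=-\lambda$, and its use in place of the spectral classification.

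Section~\ref{sec-preliminaries} fixes notation and states the results we quote. The three steps occupy Sections~\ref{sec-trace}, \ref{sec-flows} and~\ref{sec-limit}, and Section~\ref{sec-rigidity} combines them.

\section{Geometric and analytical background}\label{sec-preliminaries}

From now on $M$, $(L,h_0)$ and $\lambda$ are as in Theorem~\ref{THM-main}. We write $\|\cdot\|_r$ for the $C^r$-norm and $D_\phi A$ for the linearization of an operator $A$ at $\phi$.

\subsection{K\"ahler potentials and the Ricci potential}

For a local holomorphic frame $\sigma$ of $L$ and local holomorphic coordinates, our conventions are
\begin{gather*}
\omega_0=-\ddb\log h_0(\sigma,\sigma)=\frac{\sqrt{-1}}{2\pi}\sum_{j,k} g_{j\bar k}\,dz_j\wedge d\bar z_k,\qquad
\Ric_{\omega_0}=-\ddb\log\det(g_{j\bar k}),\\
\Delta:=-\sum_{j,k}g^{j\bar k}\partial_j\partial_{\bar k}=-\frac1{4\pi}\dive\grad ,
\end{gather*}
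where $\dive$ and $\grad$ refer to the Riemannian metric $\omega_0(\cdot,J\cdot)$. The curvature of $e^\psi h_0$ is $\omega_\psi:=\omega_0-\ddb\psi$. Let $\mathcal H$ be the convex set of those $\psi\in C^\infty(M,\R)$ with $\omega_\psi>0$. For $\psi\in\mathcal H$ put $dV_\psi:=\omega_\psi^n/n!$, and let $V:=\int_MdV_0$. Define the positive function $\rho_\psi$ by
\begin{equation}\label{EQ-rho}
dV_\psi=e^{\lambda\psi}\rho_\psi\,dV_0 .
\end{equation}
Then $\Ric_{\omega_\psi}-\lambda\omega_\psi=-\ddb\log\rho_\psi$, so $\log\rho_\psi$ is a Ricci potential. Since $dV_{tu}=(1+t\Delta u+O(t^2))\,dV_0$, the second-order differential operator $\rho\colon\psi\mapsto\rho_\psi$ satisfies
\begin{equation}\label{EQ-linearizedrho}
\rho_0=1,\qquad D_0\rho=\Delta-\lambda .
\end{equation}

\subsection{The Kempf distortion function and the log-term}

For $\psi\in\mathcal H$ and $m\geq1$, endow $H^0(M,L^m)$ with the product
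\begin{equation*}
\langle s,s'\rangle_\psi:=\int_M e^{m\psi}h_0^m(s,s')\,dV_\psi ,
\end{equation*}
linear in $s$. If $\{s_j\}$ is an orthonormal basis, the \emph{Kempf distortion function} is
\begin{equation*}
\mathcal K_m(\psi):=e^{m\psi}\sum_j h_0^m(s_j,s_j).
\end{equation*}
The following facts hold on every compact polarized manifold. As in \cite{TianLu,LPZ}, the Szeg\H{o} kernel is taken with respect to the measure on the circle bundle induced by $dV_\psi$ and the circle action.

\begin{theor}\label{THM-known}
Let $\psi\in\mathcal H$.
\begin{enumerate}
\item[(a)] \textup{(\cite{Catlin}, \cite[Thm.~1]{Zelditch})} There are smooth functions $a_j(\psi)$ on $M$ such that, for every $l\geq1$,
$\|\mathcal K_m(\psi)-\sum_{j<l}a_j(\psi)m^{n-j}\|_0=O(m^{n-l})$ as $m\to\infty$.
\item[(b)] \textup{(\cite[Thm.~1.1]{Lu})} Each $a_j(\psi)$ is a universal polynomial in the curvature of $\omega_\psi$ and its covariant derivatives.
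\item[(c)] \textup{(\cite[Thm.~3.1]{TianLu})} The coefficient $a_{n+1}(\psi)$ is a nonzero universal multiple of $\Delta_\psi^nS_\psi$ plus terms containing at most $2n-2$ derivatives of the curvature. Here $\Delta_\psi$ and $S_\psi$ are the Laplacian and the scalar curvature of $\omega_\psi$.
\item[(d)] \textup{(\cite[Thm.~2.3]{TianLu})} If $\logterm(e^\psi h_0)\equiv0$, then $a_j(\psi)=0$ for all $j>n$.
\end{enumerate}
\end{theor}

The log-term enters our proof only through (d). Accordingly, set
\begin{equation*}
\mathcal F:=\{\psi\in\mathcal H: a_j(\psi)=0\text{ for all }j>n\},\qquad
P_\psi(\tau):=\sum_{j=0}^n a_j(\psi)\,\tau^{n-j}.
\end{equation*}
Thus $P_\psi$ is a polynomial in $\tau$ whose coefficients are functions on $M$, and by (a)
\begin{equation}\label{EQ-almostpolynomial}
\|\mathcal K_m(\psi)-P_\psi(m)\|_0=O(m^{-l})\qquad\text{for all }\psi\in\mathcal F\text{ and }l\geq1 .
\end{equation}

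\begin{prop}\label{PROP-reference}
We have $0\in\mathcal F$, and $P_0(-\lambda)$ is the nonzero constant $(-1)^n/V$.
\end{prop}
\begin{proof}
By (b) and homogeneity, each $a_j(0)$ is constant. For large $m$, Kodaira vanishing and Riemann--Roch give
\begin{equation*}
\int_M\mathcal K_m(0)\,dV_0=\dim H^0(M,L^m)=p(m),\qquad p(\tau):=\int_Me^{\tau c_1(L)}\operatorname{Td}(M).
\end{equation*}
Since $p$ is a polynomial, integrating (a) shows that $a_j(0)=0$ for $j>n$ and that $VP_0=p$. The Einstein condition gives $-\lambda c_1(L)=c_1(K_M)$ in real cohomology. Hence, by Riemann--Roch and Serre duality, $p(-\lambda)=\chi(M,K_M)=(-1)^n\chi(M,\mathcal O_M)$. Finally $\chi(M,\mathcal O_M)=1$ by Kodaira vanishing, because $c_1(M)>0$.
\end{proof}

\section{Traces of holomorphic vector fields}\label{sec-trace}

Let $Z=\sum_jZ^j\partial_j$ be a holomorphic vector field on $M$, viewed as a differential operator on complex-valued functions. Define $\theta\in C^\infty(M,\C)$ by
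\begin{equation*}
\lambda\theta:=\dive Z=\sum_j\partial_jZ^j+Z\log\det(g_{j\bar k}).
\end{equation*}
By the divergence theorem, for all $u,v\in C^\infty(M,\C)$,
\begin{equation}\label{EQ-parts}
\int_M v\,(Z-m\theta)u\;dV_0=-\int_Mu\,\bigl(Z+(m+\lambda)\theta\bigr)v\;dV_0 .
\end{equation}

Let $\nabla$ be the Chern connection of $(L^m,h_0^m)$. We claim that $T_m:=\nabla_Z-m\theta$ preserves $H^0(M,L^m)$. Indeed, writing $\kappa=\log h_0(\sigma,\sigma)$, we have locally
\begin{equation*}
T_m(\varphi\,\sigma^m)=\bigl(Z\varphi-m(\theta-Z\kappa)\varphi\bigr)\sigma^m,\qquad
\lambda(\theta-Z\kappa)=\sum_j\partial_jZ^j+Z\bigl(\log\det(g_{j\bar k})-\lambda\kappa\bigr).
\end{equation*}
The Einstein condition says that $\log\det(g_{j\bar k})-\lambda\kappa$ is pluriharmonic. So $\theta-Z\kappa$ is holomorphic, which proves the claim.

The endomorphism $T_m$ of $H^0(M,L^m)$ does not depend on $\psi$, but its traces can be computed with any of the products $\langle\cdot,\cdot\rangle_\psi$.

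\begin{prop}\label{PROP-trace}
For all $\psi\in\mathcal H$ and $m,k\geq1$,
\begin{equation}\label{EQ-trace}
(-1)^k\Trace(T_m^k)=\int_Me^{\lambda\psi}\,\mathcal K_m(\psi)\,\bigl(Z+(m+\lambda)(\theta+Z\psi)\bigr)^k\rho_\psi\;dV_0 .
\end{equation}
\end{prop}
\begin{proof}
If $s,s'$ are holomorphic sections, then $\nabla_{\bar Z}s'=0$, so $Z\bigl(h_0^m(s,s')\bigr)=h_0^m(\nabla_Zs,s')$. Therefore $h_0^m(T_ms,s')=(Z-m\theta)\,h_0^m(s,s')$, and by induction
\begin{equation*}
h_0^m(T_m^ks,s')=(Z-m\theta)^k\,h_0^m(s,s').
\end{equation*}
Take $s=s'=s_j$ in a $\langle\cdot,\cdot\rangle_\psi$-orthonormal basis and sum over $j$. Using \eqref{EQ-rho}, and then \eqref{EQ-parts} $k$ times, we obtain
\begin{align*}
\Trace(T_m^k)=\sum_j\langle T_m^ks_j,s_j\rangle_\psi
&=\int_Me^{(m+\lambda)\psi}\rho_\psi\,(Z-m\theta)^k\bigl(e^{-m\psi}\mathcal K_m(\psi)\bigr)\,dV_0\\
&=(-1)^k\int_Me^{-m\psi}\mathcal K_m(\psi)\,\bigl(Z+(m+\lambda)\theta\bigr)^k\bigl(e^{(m+\lambda)\psi}\rho_\psi\bigr)\,dV_0 .
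\end{align*}
To conclude, move the factor $e^{(m+\lambda)\psi}$ to the left by means of the rule $Z(e^{c\psi}u)=e^{c\psi}\bigl(Zu+c\,(Z\psi)u\bigr)$.
\end{proof}

The operator in \eqref{EQ-trace} reduces to $Z$ when $m=-\lambda$. The vanishing of the log-term is what allows us to make this substitution.

\begin{theor}\label{THM-identity}
For every $\psi\in\mathcal F$, every holomorphic vector field $Z$ and every $k\geq1$,
\begin{equation}\label{EQ-identity}
\int_Me^{\lambda\psi}P_\psi(-\lambda)\;Z^k\rho_\psi\;dV_0=0 .
\end{equation}
\end{theor}
\begin{proof}
The function $\bigl(Z+(\tau+\lambda)(\theta+Z\psi)\bigr)^k\rho_\psi$ is a polynomial in $\tau$ of degree at most $k$, with smooth coefficients. Hence
\begin{equation*}
Q_\psi(\tau):=\int_Me^{\lambda\psi}P_\psi(\tau)\,\bigl(Z+(\tau+\lambda)(\theta+Z\psi)\bigr)^k\rho_\psi\;dV_0
\end{equation*}
is a polynomial in $\tau$. By \eqref{EQ-trace} and \eqref{EQ-almostpolynomial} with $l=k+1$,
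\begin{equation*}
Q_\psi(m)=(-1)^k\Trace(T_m^k)+O(m^{-1}).
\end{equation*}
The same holds for $Q_0$, since $0\in\mathcal F$. So the polynomial $Q_\psi-Q_0$ tends to zero along the positive integers, and must vanish identically. Now $Q_\psi(-\lambda)$ is the left-hand side of \eqref{EQ-identity}, while $Q_0(-\lambda)=0$ because $Z^k\rho_0=Z^k1=0$.
\end{proof}

\section{Contracting flows and the constancy criterion}\label{sec-flows}

For each point $p\in M$ there is a holomorphic action $(w,x)\mapsto F_w(x)$ of the additive group $\C$ on $M$ such that
\begin{enumerate}
\item[(F1)] $F_w$ is an isometry of $\omega_0$ when $w$ is purely imaginary;
\item[(F2)] for almost every $x\in M$, $F_t(x)\to p$ as the real parameter $t$ tends to $-\infty$.
\end{enumerate}
On a Hermitian symmetric space, $F_w$ is the dilation $z\mapsto e^wz$ in Harish-Chandra coordinates centered at $p$. In general, let $\mathfrak g$ be the Lie algebra of $G$. The isotropy algebra of $p$ in $\mathfrak g^{\C}$ is parabolic, so it is the sum of the eigenspaces of $\operatorname{ad}H$ with nonpositive eigenvalue, for some $H\in\sqrt{-1}\,\mathfrak g$. If $\mathfrak n$ is the sum of the remaining eigenspaces, the big cell $\exp(\mathfrak n)\cdot p$ is Zariski open in $M$ \cite[\S14.21]{Borel}, hence of full measure. Put $F_w:=\exp(wH)$. Then (F1) holds because $F_w\in G$ for imaginary $w$, and (F2) holds because $F_t(\exp(Y)\cdot p)=\exp(e^{t\operatorname{ad}H}Y)\cdot p$ for $Y\in\mathfrak n$.

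\begin{prop}\label{PROP-constant}
Let $u\in C^\infty(M,\R)$. If $\int_MZ^ku\,dV_0=0$ for every holomorphic vector field $Z$ and every $k\geq1$, then $u$ is constant.
\end{prop}
\begin{proof}
Fix $p\in M$, take $F_w$ as above, and let $Z$ be its holomorphic generator, so that $\partial_w^k(u\circ F_w)=(Z^ku)\circ F_w$. Consider
\begin{equation*}
I(w):=\int_Mu\circ F_w\;dV_0=\int_Mu\;F_{-w}^*\,dV_0 .
\end{equation*}
The invariant volume form $dV_0$ is real-analytic, so the function $F_{-w}^*dV_0/dV_0$ is real-analytic on $\C\times M$. As $M$ is compact, the second expression shows that $I$ is real-analytic. By (F1), $I$ depends only on $t=\operatorname{Re}w$. Consequently
\begin{equation*}
\frac{d^kI}{dt^k}(0)=2^k\,\partial_w^kI(0)=2^k\int_MZ^ku\;dV_0=0\qquad(k\geq1),
\end{equation*}
and $I$ is constant. By (F2) and dominated convergence, $I(t)\to V\,u(p)$ as $t\to-\infty$. Thus $u(p)=I(0)/V$ is the mean value of $u$, for every $p$.
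\end{proof}

\section{The automorphism orbit and the limiting deformation}\label{sec-limit}

Let $\Lambda:=\{v\in C^\infty(M,\R):\Delta v=\lambda v\}$ and $E:=\R\oplus\Lambda$. These spaces are finite-dimensional, and orthogonality will refer to $L^2(M,dV_0)$. By Matsushima's theorem \cite{Matsushima} (see also \cite[Ch.~11]{Besse}), the flow of $\grad v$ consists of holomorphic automorphisms for every $v\in\Lambda$. We use these flows to match the $E$-component of a small potential.

\begin{prop}\label{PROP-orbit}
Let $\psi_i\in\mathcal H$ tend to $0$ uniformly. For large $i$ there are $\eta_i\in\mathcal H$ and holomorphic automorphisms $f_i$ such that $\omega_{\eta_i}=f_i^*\omega_0$, the function $\rho_{\eta_i}$ is constant, $\psi_i-\eta_i\perp E$, and $\eta_i\to0$ in $C^\infty$.
\end{prop}
\begin{proof}
For $e=c+v\in\R\oplus\Lambda$, let $f_v$ be the time-one flow of $\grad v$ and put
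\begin{equation*}
\eta(e):=c+\frac1\lambda\log\frac{f_v^*dV_0}{dV_0}.
\end{equation*}
This function is smooth on $E\times M$, and $\eta(0)=0$. The Einstein equations for $\omega_0$ and $f_v^*\omega_0$ give $\lambda\,\omega_{\eta(e)}=\Ric_{f_v^*\omega_0}=\lambda f_v^*\omega_0$. By \eqref{EQ-rho} it follows that $\rho_{\eta(e)}=\exp(-\lambda c)$. Moreover,
\begin{equation*}
D_0\eta\,[c+v]=c+\lambda^{-1}\dive\grad v=c-4\pi v .
\end{equation*}
So, if $\pi_E$ is the orthogonal projection onto $E$, the map $\pi_E\circ\eta\colon E\to E$ is a local diffeomorphism at $0$. For large $i$ we can therefore find $e_i\to0$ with $\pi_E\eta(e_i)=\pi_E\psi_i$, and we take $\eta_i:=\eta(e_i)$.
\end{proof}

Next set $N:=2n+4$ and $A(\psi):=a_{n+1}(\psi)$. The scalar curvature $S_\psi$ is, up to sign, the contraction of $\partial\bar\partial\partial\bar\partial\psi$ with two copies of the inverse metric of $\omega_\psi$, plus terms of order at most three in $\psi$. Theorem~\ref{THM-known}(c) therefore gives, in real local coordinates,
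\begin{equation}\label{EQ-quasilinear}
A(\psi)=\sum_{|\alpha|=N}c_\alpha(x,\partial^2\psi)\,\partial^\alpha\psi+b(x,\partial^{\leq N-1}\psi).
\end{equation}
Here $c_\alpha$ and $b$ are smooth as long as $\omega_\psi>0$, and the symbol $\sum c_\alpha\zeta^\alpha$ is a fixed nonzero multiple of $|\zeta|_{\omega_\psi}^N$. In particular, $D_0A$ is elliptic of order $N$.

We shall use the interior Schauder estimate \cite{DouglisNirenberg}. If $\mathcal L$ is a linear elliptic operator of order $N$ on a ball $B$, if $B'\Subset B$ and if $r\geq0$, then smooth functions $u$ satisfy
\begin{equation}\label{EQ-Schauder}
\|u\|_{C^{r+N,1/2}(B')}\leq C\bigl(\|\mathcal Lu\|_{C^{r,1/2}(B)}+\|u\|_{C^0(B)}\bigr),
\end{equation}
where $C$ depends on $\mathcal L$ only through its ellipticity constant and the $C^{r,1/2}$-norms of its coefficients. We apply it on a fixed finite cover of $M$ by coordinate balls.

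\begin{theor}\label{THM-limit}
Let $\psi_i\in\mathcal H$ satisfy $\|\psi_i\|_N\to0$ and $A(\psi_i)=0$, and suppose that no $\omega_{\psi_i}$ is the pullback of $\omega_0$ by a holomorphic automorphism. Then there are constants $c_i\in\R$ and $\delta_i>0$, and a nonzero $\xi\in C^\infty(M,\R)$ orthogonal to $E$, such that along a subsequence
\begin{equation*}
\psi_i\longrightarrow0\qquad\text{and}\qquad\frac{\rho_{\psi_i}-c_i}{\delta_i}\longrightarrow(\Delta-\lambda)\xi\qquad\text{in }C^\infty .
\end{equation*}
\end{theor}
\begin{proof}
We first bootstrap, as in \cite[Cor.~3.1]{TianLu}. By \eqref{EQ-quasilinear}, the condition $A(\psi_i)=0$ can be read as a linear equation for $\psi_i$ with coefficients $c_\alpha(x,\partial^2\psi_i)$ and right-hand side $-b(x,\partial^{\leq N-1}\psi_i)$. It is uniformly elliptic, since $\omega_{\psi_i}\to\omega_0$ uniformly. If the $\psi_i$ are bounded in $C^{r+N-1,1/2}$, the coefficients and the right-hand side are bounded in $C^{r,1/2}$, and \eqref{EQ-Schauder} bounds the $\psi_i$ in $C^{r+N,1/2}$. The hypothesis starts this induction at $r=0$. Hence the $\psi_i$ are bounded in every $C^r$, and $\psi_i\to0$ in $C^\infty$ by the Arzel\`a--Ascoli theorem.

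Take $\eta_i$ and $f_i$ from Proposition~\ref{PROP-orbit}. By assumption $\psi_i\neq\eta_i$, so we may define
\begin{equation*}
c_i:=\rho_{\eta_i},\qquad\delta_i:=\|\psi_i-\eta_i\|_0,\qquad\xi_i:=\frac{\psi_i-\eta_i}{\delta_i},\qquad\phi_{i,t}:=\eta_i+t(\psi_i-\eta_i).
\end{equation*}
The potentials $\phi_{i,t}\in\mathcal H$ tend to $0$ in $C^\infty$, uniformly for $t\in[0,1]$. By Theorem~\ref{THM-known}(b) and Proposition~\ref{PROP-reference}, $A(\eta_i)=A(0)\circ f_i=0$. Therefore
\begin{equation*}
0=\frac{A(\psi_i)-A(\eta_i)}{\delta_i}=\mathcal L_i\,\xi_i,\qquad\text{where}\quad\mathcal L_i:=\int_0^1D_{\phi_{i,t}}A\;dt .
\end{equation*}
The coefficients of $\mathcal L_i$ converge in $C^\infty$ to those of the elliptic operator $D_0A$. As $\|\xi_i\|_0=1$, \eqref{EQ-Schauder} bounds the $\xi_i$ in every $C^r$, so a subsequence converges in $C^\infty$ to some $\xi$. Then $\|\xi\|_0=1$ and $\xi\perp E$. Finally, by \eqref{EQ-linearizedrho},
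\begin{equation*}
\frac{\rho_{\psi_i}-c_i}{\delta_i}=\int_0^1D_{\phi_{i,t}}\rho\,[\xi_i]\;dt\longrightarrow(\Delta-\lambda)\xi\qquad\text{in }C^\infty.\qedhere
\end{equation*}
\end{proof}

\section{Proof of the main theorem}\label{sec-rigidity}

\begin{proof}[Proof of Theorem~\ref{THM-main}]
If no such $\varepsilon$ exists, there are $\psi_i\in\mathcal H$ with $\|\psi_i\|_{2n+4}\to0$ and $\logterm(e^{\psi_i}h_0)\equiv0$, such that no $\omega_{\psi_i}$ is the pullback of $\omega_0$ by a holomorphic automorphism. By Theorem~\ref{THM-known}(d), $\psi_i\in\mathcal F$. Pass to the subsequence, and take the $c_i$, $\delta_i$ and $\xi$, provided by Theorem~\ref{THM-limit}.

Fix a holomorphic vector field $Z$ and $k\geq1$. Since $Z^k$ annihilates constants, Theorem~\ref{THM-identity} gives
\begin{equation*}
\int_Me^{\lambda\psi_i}P_{\psi_i}(-\lambda)\;Z^k\Bigl(\frac{\rho_{\psi_i}-c_i}{\delta_i}\Bigr)\,dV_0=0 .
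\end{equation*}
As $\psi_i\to0$ in $C^\infty$, Theorem~\ref{THM-known}(b) shows that $e^{\lambda\psi_i}P_{\psi_i}(-\lambda)$ converges uniformly to $P_0(-\lambda)$, which is a nonzero constant by Proposition~\ref{PROP-reference}. In the limit we obtain
\begin{equation*}
\int_MZ^k\bigl((\Delta-\lambda)\xi\bigr)\,dV_0=0 .
\end{equation*}
By Proposition~\ref{PROP-constant}, $(\Delta-\lambda)\xi$ equals a constant $c$. Then $\xi+c/\lambda\in\Lambda$, so $\xi\in E$. This is impossible, because $\xi$ is nonzero and orthogonal to $E$.
\end{proof}

\begin{rmk}
Theorem~\ref{THM-identity} holds for every metric on $L$ with vanishing log-term, however far it is from $h_0$. Smallness is needed to replace the weight $e^{\lambda\psi}P_\psi(-\lambda)$ by a constant. We do not know whether \eqref{EQ-identity} alone forces $\rho_\psi$ to be constant, so the global conjecture of Lu and Tian on $\mathbb{CP}^n$ \cite{TianLu} is not settled here.
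\end{rmk}

\end{document}
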